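\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\DPois}{\mathcal{DP}ois}
\newcommand{\DLie}{\mathcal{DL}ie}
\newcommand{\BIB}{\mathcal{BIB}}
\newcommand{\antish}{{\mbox{\footnotesize{!`}}}}
\newcommand{\ot}{\otimes}
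\newcommand{\op}{\mathrm{op}}
\newcommand{\gr}{\operatorname{gr}}

\title{Double brackets with moment maps: Koszul resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Koszul resolution of the properad $\DPois$ of double Poisson algebras to double brackets with a Jacobi defect and with a moment map defined on an arbitrary algebra. Over any commutative ring, we determine exactly when the corresponding prop has a Poincar\'e--Birkhoff--Witt decomposition, and in that case we resolve it. This covers the double quasi-Poisson, Hamiltonian and quasi-Hamiltonian algebras of Van den Bergh. In characteristic zero, we obtain cofibrant resolutions with explicit generators. We also prove that $\DPois$ is Koszul over $\Z$, and that the properad $\cY^{(n)}$ of Emprin and Takeda is not Koszul.
\end{abstract}

\maketitle

\section*{Introduction}

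This paper studies double brackets which satisfy the Jacobi identity only up to a prescribed defect, and which come with a moment map. Our starting point is the theorem of Leray \cite{Ler}: over a field of characteristic different from $2$, the properad $\DPois$ is Koszul. Leray and Vallette \cite{LV} made the resulting resolution $\DPois_\infty$ explicit in characteristic zero.

Many double brackets of geometric origin lie outside this theorem. Along with double Poisson algebras, Van den Bergh \cite{VdB} introduced Hamiltonian, quasi-Poisson and quasi-Hamiltonian algebras, all linear over the idempotents of a quiver. Their relations are neither homogeneous nor connected, so they are encoded by props which do not come from quadratic properads. Double quasi-Poisson algebras give pre-Calabi--Yau algebras \cite{FH} and have a cohomology theory \cite{FV}. To our knowledge, however, neither a basis nor a resolution of these props was known.

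We treat all these structures at once. Fix an algebra $B$, a linear map $\delta:B\to B\ot B$ and a tensor $t\in B^{\ot3}$. Let $\cO_B$ be the prop of unital algebras $A$ with a morphism $B\to A$, the \emph{moment map}. The prop $\cQ(B,\delta,t)$ encodes such algebras with a double bracket $X$, whose values on $B$ are prescribed by $\delta$ and whose Jacobiator is prescribed by $t$ (Definition \ref{def:Q}). Write $X_{ij}$ for $X$ applied to the factors $i$ and $j$ of $A^{\ot n}$. A word $X_{i_1j_1}\cdots X_{i_rj_r}$ is \emph{monotone} if $i_s<j_s$ for all $s$ and $j_1\geqslant\dots\geqslant j_r$.

\begin{thm*}[PBW criterion, see Theorem \ref{thm:pbw}]
Over any commutative ring, the following are equivalent for $\cQ=\cQ(B,\delta,t)$:
\begin{enumerate}
\item the morphism $\cO_B\to\cQ$ is injective;
\item $(B,\delta,t)$ is admissible, that is, it satisfies the five identities of Definition \ref{def:adm};
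\item $\cQ(p,n)=\bigoplus_x\cO_B(p,n)\circ x$ freely, where $x$ runs over the monotone words.
\end{enumerate}
In this case $\cQ$ is resolved by an explicit dg prop, generated over $\cO_B$ by one $m$-bracket for each $m\geqslant2$.
\end{thm*}

All the structures of Van den Bergh are admissible (Corollary \ref{cor:vdb}). The resolution above keeps the Leibniz rule strict. We then resolve this rule too.

\begin{thm*}[see Theorem \ref{thm:cof}]
Over a field of characteristic zero, if $(B,\delta,t)$ is admissible, then $\cQ(B,\delta,t)$ has a quasi-free resolution on explicit generators which depend only on $B$. For double quasi-Poisson algebras, these are the generators of $\DPois_\infty$ with at least two outputs, together with those of a resolution of the operad of unital associative algebras.
\end{thm*}

The differential of this second resolution is built by induction, and we do not give a closed formula for it. The same method removes every hypothesis on the ground ring from Leray's theorem.

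\begin{thm*}[see Theorem \ref{thm:Z}]
The properad $\DPois$ is Koszul over $\Z$, and hence over every commutative ring.
\end{thm*}

One could hope to go further, towards pre-Calabi--Yau algebras. The Koszul dual dioperad of $\DPois$ is the first term of a chain $\DPois^!\subset\BIB^!\subset\cY^!\subset\mathcal{V}^!$, see \cite{Que,ET,Tak}. Merkulov proved that the properads $\BIB$ and $\mathcal{V}$ are not Koszul \cite{Mer25,Mer26}. Takeda \cite{Tak} proved that $\cY=\cY^{(n)}$ is a Koszul dioperad, and lists its Koszulness as a properad as unknown. We settle this case.

\begin{thm*}[see Theorem \ref{thm:Y}]
The properad $\cY^{(n)}$ is not Koszul, for any $n$. So $\DPois$ is the only Koszul properad among the four.
\end{thm*}

We use several earlier ideas. The monotone basis is dual to the rewriting system in the appendix of \cite{Ler}. Our shorter proof of it uses Priddy's filtration \cite{Pri}, and a version without signs occurs in the work of Visy \cite{Vis} and Bianchi \cite{Bia}. For trivial data, our first resolution encodes Schedler's double Poisson-infinity algebras \cite{Sch}. The filtrations of Section \ref{sec:res} are close to those used for distributive laws \cite{Val} and in \cite{Mer26}, and the perturbation of a resolution follows the idea of \cite{MV}. Admissible data play the role of the Lie quasi-bialgebras of \cite{AK}. A different criterion for Koszulness, for homogeneous and connected relations, is due to Khoroshkin \cite{Kho}.

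\subsection*{Organization of the paper}
Section \ref{sec:rec} recalls multiple brackets and defines the props $\cQ(B,\delta,t)$. Section \ref{sec:An} resolves the algebras $\sA(\DLie,n)$ over $\Z$. The PBW criterion is proved in Section \ref{sec:pbw}, and the quasi-free resolutions are built in Section \ref{sec:res}. Section \ref{sec:Y} concerns $\cY^{(n)}$. Three identities between brackets are checked in Appendix \ref{app}.

\section*{Notations}
Unless stated otherwise, $k$ is any commutative ring and $\ot=\ot_k$. Degrees are homological and the Koszul sign rule applies. For a prop $\mathcal P$, the module $\mathcal P(p,n)$ consists of the operations with $n$ inputs and $p$ outputs. Graphs flow from top to bottom, and permutations are composed from right to left. We use Sweedler's notation $u=u'\ot u''$, and $u^{\op}=u''\ot u'$. A formula written with variables $a,a_i$ denotes an identity between operations. The rotation $\rho$ of a tensor power moves the factor $i$ to the position $i+1$.

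\section{Recollections on brackets}\label{sec:rec}

\subsection{Multiple brackets}
Let $A$ be a unital algebra and $m\geqslant2$. On $A^{\ot m}$, let $L_i(a)$ and $R_i(a)$ be the left and right multiplications by $a$ on the factor $i$, and put
\[\partial_i(a)=R_i(a)-L_{i+1}(a),\qquad i\in\Z/m.\]
These operators commute for distinct indices. For $X:A^{\ot m}\to A^{\ot m}$, let $X_{i_1\dots i_m}$ be the operator on $A^{\ot n}$ which applies $X$ to the factors $i_1,\dots,i_m$ and puts the $r$-th output in the position $i_r$.

\begin{defi}[Bracket \cite{VdB}]
An \emph{$m$-bracket} is a map $X:A^{\ot m}\to A^{\ot m}$ such that
\begin{gather}
X_{2\dots m1}=(-1)^{m-1}X_{12\dots m},\tag{B1}\\
X(\dots,aa',\dots)=R_i(a')X(\dots,a,\dots)+L_{i+1}(a)X(\dots,a',\dots)\tag{B2}
\end{gather}
in each slot $i$.
\end{defi}

For $u\in A^{\ot m}$, the map $(a_1,\dots,a_m)\mapsto\partial_1(a_1)\cdots\partial_m(a_m)u$ satisfies (B2).

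\subsection{The props $\cQ(B,\delta,t)$}
Let $B$ be a unital $k$-algebra. The free algebra under $B$ on a module $V$ is $B\langle V\rangle=\bigoplus_{r\geqslant0}B\ot(V\ot B)^{\ot r}$. So $\cO_B(p,n)$ is the part of $B\langle a_1,\dots,a_n\rangle^{\ot p}$ which is linear in each $a_i$.

\begin{defi}\label{def:Q}
Let $\delta:B\to B\ot B$ be linear and $t\in B^{\ot3}$. Put $T(a_1,a_2,a_3)=\partial_1(a_1)\partial_2(a_2)\partial_3(a_3)t$. The prop $\cQ(B,\delta,t)$ is generated over $\cO_B$ by a $2$-bracket $X$, with the relations
\begin{gather}
X(b,a)=\partial_2(a)\delta(b)\qquad(b\in B),\tag{Q1}\\
X_{12}X_{23}+X_{23}X_{31}+X_{31}X_{12}=T.\tag{Q2}
\end{gather}
\end{defi}

\begin{exa}\label{exa}
Let $s$ range over a finite set, and let $B=\prod_sB_s$, with unit $e_s$ in $B_s$. Put $\delta(e_s)=0$ and $t=\tau\sum_se_s^{\ot3}$, with $\tau\in k$.
\begin{enumerate}
\item Take $B_s=k$. Then $\tau=0$ gives unital double Poisson algebras, and $\tau=-\frac14$ gives double quasi-Poisson algebras.
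\item Take $B_s=k[\Phi_s]$ or $k[\Phi_s^{\pm1}]$, and $\tau=-\gamma^2$. Extend
\[\delta(\Phi_s)=\beta\,e_s\ot e_s+\gamma(e_s\ot\Phi_s+\Phi_s\ot e_s)\]
to $B$ by the rule (A1) below. Then $(\beta,\gamma)=(-1,0)$ with $k[\Phi_s]$ gives Hamiltonian algebras, and $(0,-\frac12)$ with $k[\Phi_s^{\pm1}]$ gives quasi-Hamiltonian algebras.
\end{enumerate}
\end{exa}

\begin{defi}[Admissible data]\label{def:adm}
Writing $\delta(b)=\delta'\ot\delta''$, put
\begin{align*}
J(b)&=\delta'\ot\delta(\delta'')''\ot\delta(\delta'')'-\delta(\delta')'\ot\delta''\ot\delta(\delta')'',\\
D&=\sum_{j\in\Z/4}(-1)^j\rho^j\big(\delta(t')''\ot\delta(t')'\ot t''\ot t'''\big).
\end{align*}
We call $(B,\delta,t)$ \emph{admissible} if, for all $b,c\in B$,
\begin{itemize}
\item[(A1)] $\delta(bc)=R_1(c)\delta(b)+L_2(b)\delta(c)$;
\item[(A2)] $\partial_2(c)\delta(b)=-(\partial_2(b)\delta(c))^{\op}$;
\item[(A3)] $\rho t=t$;
\item[(A4)] $J(b)=\partial_1(b)t$;
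\item[(A5)] $D=0$.
\end{itemize}
\end{defi}

\section{The algebras $\sA(\DLie,n)$ over $\Z$}\label{sec:An}

\subsection{The complex of walls}
Let $W_n$ be the subring of $\Z[\mathfrak S_n]\ot\Lambda(\Z^n)$ generated by the elements $w_{ij}=(i\,j)\ot(e_i-e_j)$, placed in degree $-1$. Put $|\sigma|=n-\#\{\text{cycles of }\sigma\}$.

A product of generators is non-zero exactly when the edges $\{i,j\}$ form a forest. In that case the trees are the supports of the cycles of the product permutation $\sigma$. The exterior factor then generates the top exterior power of the lattice spanned by the $e_i-e_{\sigma(i)}$. So $W_n$ has a basis $(w_\sigma)_{\sigma\in\mathfrak S_n}$, with $w_\sigma w_\tau=\pm w_{\sigma\tau}$ if $|\sigma\tau|=|\sigma|+|\tau|$, and $w_\sigma w_\tau=0$ otherwise. For a cycle $c=(i_1\dots i_m)$ we take $w_{i_1\dots i_m}=w_{i_1i_2}\cdots w_{i_{m-1}i_m}$. Rotating the indices multiplies this element by $(-1)^{m-1}$.

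\begin{defi}
The graded ring $\sC_n$ is generated by symbols $X_{i_1\dots i_m}$ of degree $m-2$, for $m\geqslant2$ distinct indices in $\{1,\dots,n\}$. The relations are (B1) and the graded commutation of symbols with disjoint supports.
\end{defi}

As in \cite{Ler}, a monomial up to commutation is called a \emph{wall}, and its letters are called \emph{bricks}. The bricks of a wall are partially ordered, and the walls form a basis of $\sC_n$ up to sign.

The element $\Theta=\sum_cX_c\ot w_c\in\sC_n\ot W_n$, summed over the non-trivial cycles, has degree $-1$. In $\Theta^2$, pairs of disjoint cycles cancel, and pairs with two common points give zero. Hence $\Theta^2=\sum_cY_c\ot w_c$, where, with indices modulo $m$,
\begin{equation}\label{eq:Y}
Y_{1\dots m}=\sum_{\substack{p+q=m+1\\p,q\geqslant2}}\ \sum_{j\in\Z/m}(-1)^{(p-1)q+(j-p)(m-1)}X_{j-p+1\dots j}\,X_{j\dots j+q-1}.
\end{equation}
The equation $d_0\Theta=\Theta^2$ defines a derivation $d_0$ of $\sC_n$, and $d_0^2\Theta=\Theta^2\Theta-\Theta\Theta^2=0$. Since $Y_{123}$ is the left side of (Q2), the ring $\sA_n=H_0(\sC_n)$ is the integral form of the algebra $\sA(\DLie,n)$ of \cite{Ler}.

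\subsection{The monotone basis}
\begin{prop}\label{prop:An}
The homology of $(\sC_n,d_0)$ is concentrated in degree $0$, and the monotone words form a $\Z$-basis of $\sA_n$.
\end{prop}

\begin{proof}
Let $\Omega_n$ be the cobar construction of the dual of $W_n$. It is the free ring on symbols $X_\sigma$ of degree $|\sigma|-1$, for $\sigma\neq1$, with $d\widetilde\Theta=\widetilde\Theta^2$ for $\widetilde\Theta=\sum X_\sigma\ot w_\sigma$. Sending $\widetilde\Theta$ to $\Theta$ defines a morphism of dg rings $\pi:\Omega_n\to\sC_n$. Both complexes are graded by the total length $\sum|\sigma|$, with components of finite rank, so the filtrations below are finite.

\emph{Step 1: the homology of $\Omega_n$.} Write transpositions as $(i\,j)$ with $i<j$. Every $\sigma$ has a unique \emph{increasing} factorization $(i_1\,j_1)\cdots(i_r\,j_r)$, with $j_1<\dots<j_r$ \cite{Juc}. Here $r=|\sigma|$, and the $j_s$ are the non-minimal elements of the cycles of $\sigma$.

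Consider any factorization of $\sigma$ into $|\sigma|$ transpositions, and root each tree of its forest at its minimum. The larger end of an edge is at least the end which is further from the root. So the $j$-sequence of this factorization dominates, term by term, a rearrangement of $(j_1,\dots,j_r)$. It is therefore lexicographically larger than $(j_1,\dots,j_r)$, unless the factorization is the increasing one.

Concatenating increasing factorizations identifies a monomial $X_{\sigma_1}\cdots X_{\sigma_s}$ with a word in transpositions and a set of cuts. A cut is optional at each ascent $j_u<j_{u+1}$ and compulsory at the other positions. Filter by the lexicographic order of $j$-sequences. By the previous paragraph, the graded differential only inserts a cut. If the word has an ascent, inserting the cut there exhibits its complex as the cone of an isomorphism. The remaining words are the monotone ones, which lie in degree $0$. So $H(\Omega_n)$ is concentrated in degree $0$ and has the monotone words as a basis.

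\emph{Step 2: $\pi$ is a quasi-isomorphism.} Filter both sides by the total number of non-trivial cycles. The graded differential vanishes on $\sC_n$. On $\Omega_n$, it distributes the cycles of one $\sigma_i$ between two consecutive letters. So $\gr\Omega_n$ is a direct sum over walls $h$. The summand of $h$ has a basis of the ordered partitions of the bricks of $h$ which are strictly compatible with their partial order.

These partitions index the cells of the braid arrangement in the open convex cone $\{y_u<y_v\text{ for }u<v\}$. The dual faces of the permutohedron therefore form a contractible regular cell complex. Our summand is its chain complex, augmented by $\pi$, because the incidence numbers of a regular cell complex are unique up to the orientations of the cells. Hence $\gr\pi$ is a quasi-isomorphism.
\end{proof}

\section{The PBW criterion}\label{sec:pbw}

\subsection{Normal forms}
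Let $\cF(B,\delta)$ be the graded prop generated over $\cO_B$ by an $m$-bracket $X^m$ of degree $m-2$ for each $m\geqslant2$. Its relations are (Q1) for $X^2$, and $X^m(b,a_2,\dots,a_m)=0$ for $m\geqslant3$ and $b\in B$.

\begin{lem}\label{lem:nf}
Under \textup{(A1)} and \textup{(A2)}, composition gives an isomorphism
\[\cO_B(p,n)\ot_\Z\sC_n\xrightarrow{\ \cong\ }\cF(B,\delta)(p,n).\]
\end{lem}

\begin{proof}
Let $f$ be an operation of $\cO_B$. By (B2), $X_c\circ f$ is a sum of terms in which the bracket is evaluated on single variables or on elements of $B$. A term with an element of $B$ is zero or lies in $\cO_B$. So $X_c\circ f$ is a sum of terms $f'\circ X_{c'}$ and $f''$, with $f',f''$ in $\cO_B$. This proves surjectivity.

Suppose that $\sum_hf_h\circ h=0$, and fix a wall $h$. Its bricks cut the $n$ strands into segments. Let $V$ be the free module on these segments, graded so that each brick with $m$ strands raises the total degree by $m-2$. Define $X^m$ on $V^{\ot m}$ by sending the incoming segments of each brick to its outgoing segments. Extend this by (B1), and by zero on the other tuples.

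These maps extend to an action of $\cF(B,\delta)$ on $A=B\langle V\rangle$. Indeed, a map which is a derivation in each slot is freely determined by its values on arguments in $B$ or $V$, provided that these values are derivations in each argument from $B$. We take (Q1) and its skew-symmetric image for $X^2$, and zero for $m\geqslant3$. They are derivations by (A1), and they agree on $B\ot B$ by (A2). Then (B1) and (Q1) hold on $A$, because they hold on generators.

Evaluate the relation on the top segments. A wall $h'$ gives zero unless it is an upper part of $h$. In that case it gives, up to sign, the tuple of segments just below $h'$. Only $h'=h$ gives the bottom segments. The part of the relation which is multilinear in the bottom segments thus reads $f_h=0$.
\end{proof}

\subsection{The first resolution}
Under (A3), $T$ is a $3$-bracket. Put $\bT=\sum_cT_c\ot w_c$, summed over the $3$-cycles.

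\begin{prop}\label{prop:S}
If $(B,\delta,t)$ is admissible, the equation $d\Theta=\Theta^2-\bT$, that is,
\[dX^2=0,\qquad dX^3=Y_{123}-T,\qquad dX^m=Y_{1\dots m}\quad(m\geqslant4),\]
defines an $\cO_B$-linear differential on $\cF(B,\delta)$. We denote this dg prop by $\cS(B,\delta,t)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:1} and (A3), each $dX^m$ is an $m$-bracket. By Lemma \ref{lem:2} and (A4), it vanishes when an argument lies in $B$. So $d$ respects the relations of $\cF(B,\delta)$. Finally,
\[d^2\Theta=(\Theta^2-\bT)\Theta-\Theta(\Theta^2-\bT)=\Theta\bT-\bT\Theta,\]
which is zero by Lemma \ref{lem:3} and (A5).
\end{proof}

\begin{thm}[PBW criterion]\label{thm:pbw}
For $\cQ=\cQ(B,\delta,t)$, the following are equivalent:
\begin{enumerate}
\item the morphism $\cO_B\to\cQ$ is injective;
\item $(B,\delta,t)$ is admissible;
\item for all $p,n$, the map $\bigoplus_{x\text{ monotone}}\cO_B(p,n)\to\cQ(p,n)$, $(f_x)\mapsto\sum f_x\circ x$, is bijective.
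\end{enumerate}
In this case, $\cS(B,\delta,t)\to\cQ$ is a quasi-isomorphism, and $\gr\cQ\cong\cQ(B,0,0)$ for the filtration by the number of brackets.
\end{thm}

\begin{proof}
(2)$\Rightarrow$(3). Write $\cS=\cS(B,\delta,t)$. By construction, $H_0(\cS)=\cQ$. Give $X^m$ the level $m-1$, and filter $\cS(p,n)=\cO_B(p,n)\ot\sC_n$ by the level. The rewriting in Lemma \ref{lem:nf} does not raise the level. So the terms of $d$ which contain $T$ lower it, and
\[\gr\cS(p,n)=\cO_B(p,n)\ot_\Z(\sC_n,d_0).\]
By Proposition \ref{prop:An}, $\sC_n$ is a complex of free abelian groups which is homotopy equivalent to $\sA_n$. So the homology of $\gr\cS(p,n)$ is $\cO_B(p,n)\ot_\Z\sA_n$, in degree $0$. The filtration is exhaustive and bounded below. Hence $H(\cS)$ is concentrated in degree $0$, and $\gr\cQ(p,n)=\cO_B(p,n)\ot_\Z\sA_n$.

This gives (3) and the quasi-isomorphism. The same description holds for the admissible datum $(B,0,0)$, so the canonical map $\cQ(B,0,0)\to\gr\cQ$ is bijective.

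(3)$\Rightarrow$(1). Take the empty word.

(1)$\Rightarrow$(2). First observe that a product of operators $\partial_i(a_i)$, with distinct indices, is an injective map from $B^{\ot m}$ to $\cO_B$. To see this, keep the terms in which each $a_i$ lies in the output $i$.

Now compute $X(bc,a)$ in $\cQ$ by (Q1) and by (B2), which gives (A1). Compute $X(b,c)$ by (Q1) and by (B1), which gives (A2). The left side of (Q2) is invariant under rotation, which gives (A3). Lemma \ref{lem:2} and (Q2) give (A4). Finally, take $X^2=X$ and $X^m=0$ for $m\geqslant3$. Then $\Theta^2=\bT$, so $\Theta\bT=\bT\Theta$, and Lemma \ref{lem:3} gives (A5).
\end{proof}

\begin{cor}\label{cor:vdb}
The data of Example \ref{exa} are admissible. So Theorem \ref{thm:pbw} applies to unital double Poisson, double quasi-Poisson, Hamiltonian and quasi-Hamiltonian algebras, with any finite set of idempotents.
\end{cor}

\begin{proof}
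Condition (A1) holds by construction, (A3) is clear, and (A5) holds because $\delta(e_s)=0$.

Both sides of (A2) are derivations in $b$ and in $c$, so it is enough to check it on generators. The only non-zero case is $b=c=\Phi_s$. There $\partial_2(\Phi_s)\delta(\Phi_s)=(e_s\ot\Phi_s-\Phi_s\ot e_s)\delta(\Phi_s)$ is skew-symmetric.

By Lemmas \ref{lem:nf}, \ref{lem:1} and \ref{lem:2}, $J$ is a derivation, so (A4) can also be checked on generators. Both sides vanish on $e_s$, and
\[J(\Phi_s)=\gamma^2(e_s\ot\Phi_s\ot e_s-\Phi_s\ot e_s\ot e_s)=\partial_1(\Phi_s)t.\qedhere\]
\end{proof}

\section{Quasi-free resolutions}\label{sec:res}

\subsection{Skeleta}
We consider directed acyclic graphs with two kinds of vertices. \emph{Products} are operations of an operad. \emph{Brackets} are ribbon corollas with at least two outputs. The space between two consecutive outputs of a bracket is a \emph{gap}.

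A \emph{wire} is an input leg of the graph or an output of a bracket. Followed through the products, a wire ends in a gap or in an output leg, and we say that it \emph{feeds} this gap or leg. The \emph{skeleton} of the graph records its brackets, the cyclic order of their gaps and outputs, and what each wire feeds. A graph is \emph{reduced} if every gap has exactly one input and this input is a wire.

The \emph{reach} of a wire is the number of brackets downstream of it. The reach of a graph is the sum of the reaches of its wires. We use the following remark.

\smallskip
$(*)$ \emph{If a wire which feeds a gap of $v$ is redirected to what an output of $v$ feeds, then the reach of the graph decreases strictly.}
\smallskip

Indeed, $v$ is no longer downstream of this wire, and no wire acquires a new bracket downstream.

\subsection{$\DPois$ is Koszul over $\Z$}
We recall the cobar construction $\DPois_\infty$ of the Koszul dual of $\DPois$, from \cite[Sect.~1]{LV}. It is the free properad on the ribbon corollas with $m\geqslant1$ outputs, with at least one input in each gap, and with at least two inputs if $m=1$. A corolla with $n$ inputs has degree $n-2$. The differential is the sum, with signs, of the ways of splitting a corolla into two such corollas joined by one edge. The corollas with $m=1$ generate the operad $\mathcal A_\infty$.

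Connected ribbon graphs with labelled legs have no automorphisms. So they form a basis of an integral form of $\DPois_\infty$, whose $H_0$ is $\DPois$ defined over $\Z$.

\begin{thm}\label{thm:Z}
For every commutative ring $k$, the morphism $\DPois_\infty\ot k\to\DPois\ot k$ is a quasi-isomorphism, and $\DPois\ot k$ is a free $k$-module.
\end{thm}

\begin{proof}
We work over $\Z$ in the prop generated by $\DPois_\infty$, of which the properad is a direct summand. A term of the differential does one of four things:
\begin{enumerate}
\item[(a)] it splits a product;
\item[(b)] it creates a product above a bracket, from inputs of one gap;
\item[(c)] it creates a product below a bracket, from one output and some adjacent inputs;
\item[(d)] it splits a bracket into two brackets.
\end{enumerate}
Filter by the number of brackets, and then by the reach. These filtrations are finite for fixed arity and loop order. By $(*)$, only (a) and (b) survive, and they preserve the skeleton. A skeleton has no automorphisms here, since every bracket is downstream of an input leg.

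Suppose that some gap of a skeleton is fed by at least two wires, and fix such a gap. Its inputs form a list of planar trees. Filter by the number of products, increased by one when this list has length at least two. The only surviving term grafts the whole list onto a new root. It is a bijection, up to sign, from the lists of length at least two to the lists of length one. So the complex of this skeleton is acyclic.

It follows that the subcomplex of reduced graphs is quasi-isomorphic to the whole prop. In arity $(p,n)$, this subcomplex is $\mathcal A_\infty(p,n)\ot\sC_n$, where $\mathcal A_\infty$ also denotes the associated prop.

Its differential on $\sC_n$ is $d_0$, up to the signs of the generators. This is clear for $m\leqslant3$. For $m\geqslant4$, by induction, the boundary of $X_c$ is a $d_0$-cycle with coefficients $\pm1$ on the terms of \eqref{eq:Y}. By Proposition \ref{prop:An} it is a $d_0$-boundary, and so it equals $\pm d_0X_c$.

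The associahedra are contractible, so the homology is $\mathcal As(p,n)\ot\sA_n$. It is free and concentrated in degree $0$. The statement for $k$ follows by the universal coefficient theorem.
\end{proof}

\subsection{Resolving $\cQ(B,\delta,t)$}
In this subsection, $k$ is a field of characteristic zero. Choose a free resolution $B\ot U\ot B$ of the bimodule $\Omega^1B=\ker(B\ot B\to B)$. One can take $U=0$ for $B=k$, and $U=k$ for $B=k[\Phi]$ or $k[\Phi^{\pm1}]$.

\begin{defi}
A \emph{gap decoration} is either a list $[a_1|\dots|a_r]$ of $r\geqslant1$ inputs, of degree $r-1$, or an element of the suspension $sU$, which has no inputs. Let $E$ be the $\mathfrak S$-bimodule spanned by the corollas $X^m\ot\kappa_1\ot\dots\ot\kappa_m$, with $m\geqslant2$ outputs and gap decorations $\kappa_i$, modulo rotation with the sign (B1). Here $X^m$ has degree $m-2$.
\end{defi}

For $U=0$, these are the generators of $\DPois_\infty$ with at least two outputs, in the same degrees.

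\begin{thm}\label{thm:cof}
Let $(B,\delta,t)$ be admissible. Let $\cO_\infty$ be a non-negatively graded quasi-free resolution of the operad of unital algebras under $B$. Then $\cQ(B,\delta,t)$ has a quasi-free resolution which extends $\cO_\infty$ and whose other generators are $E$.
\end{thm}

\begin{proof}
\emph{Step 1: resolving the Leibniz rule.} For an algebra $A$ under $B$, the truncated bar complex $\bigoplus_{r\geqslant1}A\ot A^{\ot r}\ot A$ is a free resolution of $\Omega^1A$. Choose a comparison map from $B\ot U\ot B$ to this complex for $A=B$. It induces a map
\[A\ot U\ot A\longrightarrow\bigoplus_{r\geqslant1}A\ot A^{\ot r}\ot A,\]
whose cone we call $\sK(A)$.

Let $A=B\langle V\rangle$. Then $A$ is free over $B$ on each side, and
\[\Omega^1A=(A\ot_B\Omega^1B\ot_BA)\oplus(A\ot V\ot A).\]
So the map $A\ot V\ot A\to\sK(A)$ given by $v\mapsto[v]$ is a quasi-isomorphism between bounded below complexes of free bimodules. Hence it is a homotopy equivalence. Applying $B\ot_A-\ot_AB$, where $V$ acts by zero on $B$, we get a homotopy equivalence of complexes of $B$-bimodules
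\begin{equation}\label{eq:he}
B\ot V\ot B\xrightarrow{\ \simeq\ }B\ot_A\sK(A)\ot_AB.
\end{equation}

Let $\cG=\cO_B\langle E\rangle$ be the prop freely generated by $E$ over $\cO_B$. Define $d_1$ by applying the differential of $\sK$ in each gap $i$, with the outer factors acting by $L_{i+1}$ and $R_i$. These actions commute for distinct $i$, so $d_1^2=0$. Let $\psi_1:(\cG,d_1)\to(\cF(B,0),0)$ send the corolla with $m$ gaps of the form $[a]$ to $X^m$, and the other corollas to zero. It is a chain map, by (B2) and the vanishing of the brackets on $B$.

We claim that $\psi_1$ is a quasi-isomorphism. The reduced graphs span a subcomplex with zero differential, which $\psi_1$ maps bijectively onto $\cF(B,0)$ by Lemma \ref{lem:nf}. To compare this subcomplex with $\cG$, filter by the reach. The filtration is finite once the arity and the numbers of outputs of the brackets are fixed. By $(*)$, the graded differential preserves the skeleton. An outer term survives only if the factor which it moves lies in $B$.

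Fix a skeleton. We may ignore its finite automorphism group, since coinvariants are exact. Choose a bracket $v$ with no bracket upstream. Each gap of $v$ contributes the multilinear part of the right side of \eqref{eq:he}, where $V$ is spanned by the wires feeding this gap. These complexes are tensored, over their outer copies of $B$, with the complex of the rest of the graph, on which $B$ acts through the output wires of $v$.

By \eqref{eq:he}, the result is acyclic unless each gap of $v$ is fed by exactly one wire. In that case it is quasi-isomorphic to its subcomplex in which these gaps are bare wires, which is the complex of the rest of the graph. Induction on the number of brackets proves the claim.

\emph{Step 2: perturbation.} Give $X^m$, and each corolla with $m$ outputs, the weight $2m-3$. Give $\cO_B$ the weight $0$. This grades $\cG$ and defines an increasing filtration $F$ of $\cS=\cS(B,\delta,t)$. Both $d$ and (Q1) lower the weight, so $\gr\cS=(\cF(B,0),0)$ by Lemma \ref{lem:nf}.

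We construct a differential $d$ on $\cG$ and a morphism $\psi:(\cG,d)\to\cS$ with leading terms $d_1$ and $\psi_1$. We use induction on the weight of the generators, and then on their degree. Let $y\in E$ have weight $w$. Then $d$ and $\psi$ are already defined on $d_1y$ and on $F_{w-1}\cG$. By Step 1, the map $\psi:F_{w-1}\cG\to F_{w-1}\cS$ is a quasi-isomorphism.

Lift $\psi_1y$ to $u\in F_w\cS$. The elements $dd_1y$ and $\psi d_1y-du$ have weight at most $w-1$, and they form a cycle in the cone of this quasi-isomorphism. So there are $z\in F_{w-1}\cG$ and $u'\in F_{w-1}\cS$ with
\[d(d_1y+z)=0,\qquad\psi(d_1y+z)=d(u+u').\]
Put $dy=d_1y+z$ and $\psi y=u+u'$. Averaging makes these choices equivariant. The resulting $\psi$ is a quasi-isomorphism, because $\gr\psi$ is one. By Theorem \ref{thm:pbw}, $(\cO_B\langle E\rangle,d)$ resolves $\cQ(B,\delta,t)$.

\emph{Step 3: replacing $\cO_B$ by $\cO_\infty$.} Suppose that $d$ has been lifted to $\cO_\infty\langle E_{<i}\rangle$, where $E_{<i}$ denotes the generators of degree less than $i$. Filter by the total degree of the generators from $E$. The graded differential is then that of $\cO_\infty$. Each component is a sum of coinvariants of tensor products of components of $E$ and of the operad.

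By the K\"unneth formula, $\cO_\infty\langle E_{<i}\rangle\to\cO_B\langle E_{<i}\rangle$ is a surjective quasi-isomorphism. So it is surjective on cycles, and $dy$ lifts equivariantly for $y$ of degree $i$. The union over $i$ is the required resolution.
\end{proof}

\section{$\cY^{(n)}$ is not Koszul}\label{sec:Y}

Here $k$ is a field of characteristic zero. The quadratic properad $\cY=\cY^{(n)}$ of \cite{ET,Tak} is generated by a product $\mu$, a coproduct $\Delta(a)=a_1\ot a_2$ of degree $1-n$, and a cyclic tensor with three outputs. Its relations with at most two outputs are associativity and
\begin{gather}
\Delta(ab)=ab_1\ot b_2+a_1\ot a_2b,\label{eq:inf}\\
b_1a\ot b_2-b_1\ot ab_2\pm(a_2\ot a_1b-ba_2\ot a_1)=0,\label{eq:bal}
\end{gather}
where the sign depends on $n$. Killing the tensor is a morphism of quadratic data onto the properad $\BIB$ of balanced infinitesimal bialgebras. It induces a map of cobar constructions $\Omega\cY^\antish\to\Omega\BIB^\antish$.

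By Quesney's theorem \cite{Que} (see also \cite[Sect.~1]{Mer26}), $\Omega\BIB^\antish$ is the free properad on the ribbon corollas of valence at least three with at least one input and at least one output. Its differential splits a vertex into two such vertices joined by one edge. A vertex of valence $v$ has weight $v-2$ and syzygy degree $v-3$. Recall that a quadratic properad is Koszul if and only if its cobar construction has no homology in positive syzygy degree.

In both cobar constructions, let $Z$ be the generator whose boundary is the left side of \eqref{eq:bal}. It is the four-valent corolla whose inputs and outputs alternate.

\begin{thm}\label{thm:Y}
For every $n$, the complex $\Omega\cY^\antish$ has a non-zero homology class of syzygy degree $1$ and weight $5$, with two inputs and one output. Hence $\cY^{(n)}$ is not Koszul.
\end{thm}

\begin{proof}
\emph{Step 1: the cycle.} Put $R(a)=a_2a_1$. Modulo associativity, $\mu\,dZ(a,b)=\pm(R(a)b-bR(a))$. Modulo associativity and \eqref{eq:inf},
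\[R(xy)=y_2xy_1+x_2yx_1=R(yx).\]
So $d(R\mu Z)$ lies in the ideal generated by these two relations. Therefore $d(R\mu Z)=dw$, where $w$ is a combination of graphs without $Z$. The cycle $z=R\mu Z-w$ has weight $5$ and syzygy degree $1$. We show that its image in $\Omega\BIB^\antish$ is not a boundary.

\emph{Step 2: a quotient.} Let $\mathcal N$ be the graded properad generated by $\mu$, $\Delta$ and $Z$. Its relations are the symmetry of $Z$, associativity, \eqref{eq:inf}, and (B2) for $Z$. As in Lemma \ref{lem:nf}, $\mathcal N$ has a basis of graphs in $\Delta$ and $Z$ followed by associative products. For independence, let $\Delta$ and $Z$ act as derivations on the free algebra on the edges of a given graph.

Let $\varphi:\Omega\BIB^\antish\to\mathcal N$ be the morphism of graded properads which kills the other generators. Writing $Z(a,b)=x\ot y$, we have $\varphi(z)=y_2xy_1+x_2yx_1$. This is a sum of two distinct basis elements, in both of which $Z$ lies above $\Delta$.

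The differential preserves the number of boundary components of a thickened ribbon graph. The graph $R\mu Z$ has three of them, one for each leg. So it suffices to show that $\varphi(z)$ is not a combination of elements $\varphi(d\Gamma)$. Here $\Gamma$ has syzygy degree $2$, weight $5$, two inputs, one output and three boundary components.

\emph{Step 3: the boundaries.} The difference between the numbers of inputs and outputs, summed over the vertices of $\Gamma$, equals $1$.

Suppose first that $\Gamma$ has two four-valent vertices. It then has one other vertex, which is trivalent.
\begin{itemize}
\item If neither is $Z$, then $\varphi(d\Gamma)=0$.
\item If exactly one is $Z$, the count above prevents the other from having three outputs. Its boundary is then associativity or \eqref{eq:inf}, so $\varphi(d\Gamma)=0$.
\item If both are $Z$, then $\Gamma$ consists of two consecutive copies of $Z$ followed by $\mu$. Each copy exchanges the left sides of the two wires. So $\Gamma$ has one boundary component, which is excluded.
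\end{itemize}

Suppose next that $\Gamma$ has one five-valent vertex $v$.
\begin{itemize}
\item If the inputs of $v$ are consecutive, no splitting produces $Z$, so $\varphi(d\Gamma)=0$.
\item If $v$ has two outputs, with two inputs in one gap and one in the other, then $\varphi(dv)$ is the Hochschild coboundary of $Z$. This is the rule (B2) (compare \cite[Sect.~2]{Mer26}), so $\varphi(d\Gamma)=0$.
\item Otherwise $v$ has two non-adjacent inputs and three outputs, and the two other vertices are products below $v$. Then $\varphi(d\Gamma)$ is a signed sum of three basis elements: one with $Z$ above $\Delta$, and two with $\Delta$ above $Z$.
\end{itemize}

In the last case, each of the two terms with $\Delta$ above $Z$ determines $v$ and the order of the triple product, by contracting the edge between $\Delta$ and $Z$. So every non-zero combination of the $\varphi(d\Gamma)$ contains a basis element with $\Delta$ above $Z$. The element $\varphi(z)$ is non-zero and contains no such term.
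\end{proof}

The same class gives an explicit witness, in loop order two, of Merkulov's theorem \cite{Mer25} that $\BIB$ is not Koszul.

\appendix

\section{Three identities between brackets}\label{app}

We work in any graded prop under $\cO_B$ with $m$-brackets $X^m$ of degree $m-2$. We assume that $X^2$ satisfies (Q1), and that $X^m$ vanishes on $B$ for $m\geqslant3$. We write $Y=Y_{1\dots m}$, and we label a term of \eqref{eq:Y} by $(p,q,j)$. Interchanging $X^p$ and $X^q$ costs the sign $(-1)^{pq}$.

The first lemma is the stability of brackets under the Schouten bracket, due to Van den Bergh for $m=3$. For the tensors $t$ of Example \ref{exa}, the third lemma is the centrality of the cube of the gauge element, see \cite{VdB,FV}.

\begin{lem}\label{lem:1}
The operation $Y$ is an $m$-bracket.
\end{lem}

\begin{proof}
Property (B1) holds because $Y_c\ot w_c$ depends only on the cycle $c$. So we may check (B2) in the first slot, on a product $aa'$. Expanding a term of \eqref{eq:Y} gives the two terms required by (B2). There is an extra term only when the first bracket to act places $a$ or $a'$ on the common strand $j$, and the second bracket differentiates it. Fix $p+q=m+1$, and put
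\[X^q(a,a_2,\dots,a_q)=u_1\ot\dots\ot u_q,\qquad X^p(a_{q+1},\dots,a_m,a')=v_{q+1}\ot\dots\ot v_m\ot v_1.\]
The extra terms come from the labels $(p,q,1)$ and $(q,p,q+1)$. Both are multiples of
\[v_1\ot u_2\ot\dots\ot u_q\ot u_1v_{q+1}\ot v_{q+2}\ot\dots\ot v_m.\]
The first has the sign $(-1)^{(p-1)q+(1-p)(m-1)}=1$. The second has the sign $(-1)^{(q-1)p+m-1}$ from \eqref{eq:Y}, times $(-1)^{q-1}$ from (B1), times $(-1)^{pq}$ from the interchange. This product is $-1$, so the two terms cancel.
\end{proof}

\begin{lem}\label{lem:2}
For $b\in B$, the operation $Y(b,a_2,\dots,a_m)$ is zero if $m\geqslant4$, and equals $\partial_2(a_2)\partial_3(a_3)J(b)$ if $m=3$.
\end{lem}

\begin{proof}
Only the terms in which $b$ enters $X^2$ can be non-zero. Their labels are $(2,m-1,2)$, $(m-1,2,1)$ and $(m-1,2,m)$. Put $\delta(b)=\delta'\ot\delta''$ and $X^{m-1}(a_2,\dots,a_m)=u_2\ot\dots\ot u_m$, and define
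\[P=\delta'\ot\delta''u_2\ot u_3\ot\dots\ot u_m,\qquad P'=u_2\delta'\ot\delta''\ot u_3\ot\dots\ot u_m.\]
The first term is $(-1)^{m-1}(P-P')$. In the second term, the part where $X^{m-1}$ differentiates $a_2$ is $(-1)^{m-1}P'$. In the third, the part where it differentiates $a_m$ is $-(-1)^{m-1}P$. These contributions cancel.

It remains to differentiate $\delta'$ in the second term and $\delta''$ in the third. This gives zero for $m\geqslant4$. For $m=3$, (B1) and (Q1) give respectively
\begin{gather*}
-\partial_2(a_2)\partial_3(a_3)\big(\delta(\delta')'\ot\delta''\ot\delta(\delta')''\big),\\
\partial_2(a_2)\partial_3(a_3)\big(\delta'\ot\delta(\delta'')''\ot\delta(\delta'')'\big).\qedhere
\end{gather*}
\end{proof}

\begin{lem}\label{lem:3}
Assume $\rho t=t$. Then $\Theta\bT-\bT\Theta$ is supported on $4$-cycles, and its coefficient of $w_{1234}$ is $-\partial_1(a_1)\partial_2(a_2)\partial_3(a_3)\partial_4(a_4)D$.
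\end{lem}

\begin{proof}
Pairs of disjoint cycles cancel. Let $m=r+2$ and $\epsilon=(-1)^{r-1}$. Denote by $P^{[j]}$ the operation $P$ with all indices shifted by $j$. The coefficient of $w_{1\dots m}$ is
\[\sum_{j\in\Z/m}\epsilon^j\big(X_{1\dots r}T_{r,r+1,r+2}-T_{r+1,r+2,1}X_{1\dots r}\big)^{[j]}.\]
Write $\partial_i$ for $\partial_i(a_i)$ acting on $m$ factors. Put $X^r(a_1,\dots,a_r)=u_1\ot\dots\ot u_r$ and $X^r(a_1,\dots,a_{r-1},a_{r+2})=v_1\ot\dots\ot v_r$, and define
\begin{align*}
P_1&=\partial_{r+1}\partial_{r+2}(t'u_1\ot u_2\ot\dots\ot u_r\ot t''\ot t'''),\\
P_2&=\partial_r\partial_{r+1}(v_1\ot\dots\ot v_{r-1}\ot v_rt'\ot t''\ot t'''),\\
P_3&=\partial_{r+1}\partial_{r+2}(t'''\ot u_2\ot\dots\ot u_r\ot u_1t'\ot t'').
\end{align*}
In $X_{1\dots r}T_{r,r+1,r+2}$, the bracket differentiates $a_r$, $a_{r+2}$ or $t'$. This gives $P_1-P_2+P_0$, where $P_0=0$ for $r\geqslant3$, and
\[P_0=-\partial_1\partial_2\partial_3\partial_4\big(\delta(t')''\ot\delta(t')'\ot t''\ot t'''\big)\quad\text{for }r=2.\]
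Since $\rho t=t$, we have $T_{r+1,r+2,1}X_{1\dots r}=P_1-P_3$. By (B1), $P_3=\epsilon P_2^{[1]}$. So the terms $P_3-P_2$ cancel in the sum over $j$, and only $\sum_j\epsilon^jP_0^{[j]}$ remains.
\end{proof}

\begin{thebibliography}{Mer26}

\bibitem[AK]{AK} A. Alekseev and Y. Kosmann-Schwarzbach, \emph{Manin pairs and moment maps}, J. Differential Geom. 56 (2000).

\bibitem[Bia]{Bia} A. Bianchi, \emph{Partially multiplicative quandles and simplicial Hurwitz spaces}, preprint (2021).

\bibitem[ET]{ET} C. Emprin and A. Takeda, \emph{Properadic coformality of spheres}, preprint (2025).

\bibitem[FH]{FH} D. Fern\'andez and E. Herscovich, \emph{Double quasi-Poisson algebras are pre-Calabi--Yau}, Int. Math. Res. Not. (2022).

\bibitem[FV]{FV} M. Fairon and D. Valeri, \emph{Double Poisson (vertex) algebra cohomology}, arXiv:2509.21232.

\bibitem[Juc]{Juc} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974).

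\bibitem[Kho]{Kho} A. Khoroshkin, \emph{The properad of quadratic Poisson structures is Koszul}, arXiv:2601.13921.

\bibitem[Ler]{Ler} J. Leray, \emph{Protoperads II: Koszul duality}, J. \'Ec. polytech. Math. 7 (2020), 897--941; arXiv:1901.05654.

\bibitem[LV]{LV} J. Leray and B. Vallette, \emph{Pre-Calabi--Yau algebras and homotopy double Poisson gebras}, arXiv:2203.05062.

\bibitem[Mer25]{Mer25} S. Merkulov, \emph{A complex of ribbon quivers and $\mathcal M_{g,m}$}, arXiv:2503.02020.

\bibitem[Mer26]{Mer26} S. Merkulov, \emph{On dg properads of pre-CY algebras}, arXiv:2607.10290.

\bibitem[MV]{MV} M. Markl and A. Voronov, \emph{PROPped-up graph cohomology}, Progr. Math. 270 (2009).

\bibitem[Pri]{Pri} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970).

\bibitem[Que]{Que} A. Quesney, \emph{Balanced infinitesimal bialgebras, double Poisson gebras and pre-Calabi--Yau algebras}, arXiv:2312.14893.

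\bibitem[Sch]{Sch} T. Schedler, \emph{Poisson algebras and Yang--Baxter equations}, Contemp. Math. 482 (2009).

\bibitem[Tak]{Tak} A. Takeda, \emph{Koszulity of a certain dioperad}, arXiv:2511.02829.

\bibitem[Val]{Val} B. Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. 359 (2007), 4865--4943.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0410528.

\bibitem[Vis]{Vis} B. Visy, \emph{Factorable groups and their homology}, PhD thesis, Universit\"at Bonn.

\end{thebibliography}

\end{document}
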